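# Influence Maximization in Planar and Minor-Free Uncertain Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In an uncertain graph, each undirected edge is present independently with its own probability. The *Influence Maximization* (IM) problem asks for $k$ vertices that maximize the expected total weight of the vertices connected to them. This is the undirected independent cascade problem, and it is also the basic model of facility location with unreliable links. The problem has an approximation scheme on trees and is APX-hard on general graphs. We prove the following results.

1. IM has a randomized polynomial-time approximation scheme (PTAS) on planar graphs, and on every class that excludes a fixed minor. The edge probabilities, the vertex weights and the budget are arbitrary. The algorithm is a short greedy phase followed by local search.

2. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, a minor-closed class admits such a scheme only if it excludes a minor, and there is no fully polynomial scheme on planar graphs.

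3. The same algorithm is a deterministic PTAS on minor-free graphs for the Probabilistic Budgeted Dominating Set problem.

The main step shows that expected coverage is approximately concave when one solution is turned into another by independent swaps of bounded size. Its proof uses two inequalities for connection probabilities that hold in every uncertain graph.

## 1 Introduction

**Background and Motivation.** Suppose that $k$ facilities must be placed in a road or utility network before it is known which links will survive a disaster. A client is served if some surviving path joins it to a facility. Kempe, Kleinberg and Tardos [15] arrived at the same objective in their study of social networks. With symmetric edge probabilities, the set activated by an independent cascade is distributed as the union of the components of the seeds in a random subgraph.

Formally, a vertex-weighted *uncertain graph* $\mathcal G=(V,E,p,w)$ consists of an undirected graph $G=(V,E)$ on $n$ vertices, rational probabilities $p:E\to[0,1]$, and rational weights $w\ge 0$. In a random *possible world*, each edge $e$ is *open* with probability $p(e)$, independently of the others. We write $A\leftrightarrow B$ if an open path, possibly of length zero, joins the vertex sets $A$ and $B$.

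> **Influence Maximization (IM)**
>
> **Input:** An uncertain graph $\mathcal G$ and an integer $1\le k\le n$.
>
> **Goal:** Find a set $S$ of at most $k$ vertices that maximizes $f(S)=\sum_{v\in V}w(v)\Pr(v\leftrightarrow S)$.

If only paths with at most one edge are allowed, we obtain the *Probabilistic Budgeted Dominating Set* (PBDS) problem. Choudhary, Cohen, Narayanaswamy, Peleg and Vijayaragunathan [8] proved that PBDS is NP-hard on trees, and gave a fully polynomial approximation scheme (FPTAS) for that case. IM also has an FPTAS on trees [5, 13]. On general graphs, Khanna and Lucier [16] showed that IM is APX-hard and that the greedy algorithm achieves ratio $1-1/e+c$ for some constant $c>0$.

These results leave open which network topologies allow a near-optimal placement. Planar graphs are a natural case for infrastructure networks. To our knowledge, no guarantee for IM better than the general one was known for them.

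**Our Results and Discussion.** Our main result is that excluding any fixed minor suffices.

**Theorem 1.** *For every fixed $h$ and $\epsilon>0$, there is a randomized polynomial-time algorithm that, given a $K_h$-minor-free uncertain graph and any budget $k$, returns a $(1-\epsilon)$-approximate solution to IM with probability at least $1-2^{-n}$.*

Randomness is needed only to estimate $f$, whose exact evaluation is #P-hard on planar graphs [25]. The exponent of the running time is large: our bound on it is doubly exponential in a power of $1/\epsilon$. Two simple reductions show the limits of the theorem.

**Theorem 2.** *Assume $\mathsf{NP}\not\subseteq\mathsf{BPP}$.*

*(i) Let $\mathcal C$ be a graph class in which a graph with a given model of a $K_n$ minor can be constructed in time $n^{O(1)}$. Then IM has no randomized PTAS on $\mathcal C$. Consequently, a minor-closed class admits a randomized PTAS if and only if it is not the class of all graphs.*

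*(ii) IM has no randomized FPTAS on cubic planar graphs, even with unit weights and equal edge probabilities.*

The algorithm also applies to the problem of [8], whose objective can be evaluated exactly.

**Theorem 3.** *For every fixed $h$, PBDS has a deterministic PTAS on $K_h$-minor-free uncertain graphs.*

Both schemes follow from one structural theorem. For $X\subseteq V$, write $f_X(S)=f(X\cup S)-f(X)$. Let $L$ and $M$ be vertex sets of equal size, and call the elements of $T=L\cup M$ *terminals*. A set $P\subseteq T$ is *balanced* if $|P\cap L|=|P\cap M|$. Given a partition $\mathcal P$ of $T$ and $t\in[0,1]$, define a random set $S_t\subseteq T$ as follows. Independently for each part $P$, let $S_t\cap P$ be $M\cap P$ with probability $t$, and $L\cap P$ otherwise.

**Theorem 4.** *For every $h$ and $\eta\in(0,1/2)$ there is an integer $r=r(h,\eta)$ with the following property. Let $f$ be the IM or PBDS objective of a $K_h$-minor-free uncertain graph. Let $X,L,M\subseteq V$ with $|L|=|M|$, and suppose that $f_X(u)\le\kappa$ for every $u\in T=L\cup M$. Put $\Lambda=f(X)+\kappa|T|$. Then $T$ has a partition $\mathcal P$ into balanced parts of size at most $r$ such that, for all $t\in[0,1]$,*
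$$\mathbb E f_X(S_t)\ \ge\ (1-t)f_X(L)+t f_X(M)-11\eta\Lambda .$$

The usual analysis of local search builds a planar *exchange graph* on $L\cup M$ and cuts it into small pieces, so that few clients are affected by more than one piece. Here each possible world has its own exchange graph, and the union of these graphs can be complete. For example, take a star whose $2k$ leaves are the terminals and whose edges have probability $1/k$. For every partition into small parts, the component of the centre meets several parts with constant probability. In this example the interaction is harmless, because the probability of covering the centre is close to the concave function $1-e^{-|S|/k}$.

We show that every minor-free instance behaves in this way after the terminals are suitably grouped. There are three ingredients.

- In any uncertain graph, if groups of terminals are rarely connected to each other, then the probability of covering a given vertex is approximately concave (Lemma 10).
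- In a minor-free graph, such groups exist once the components of a few terminals are removed (Lemma 14). The key observation is that components from *independent* worlds intersect no more often than components of a *single* world are equal or adjacent.
- The removed components are random, so the rare worlds in which the grouping fails might carry most of the objective value. Lemma 11 rules this out.

**Related Work.** The greedy ratio $1-1/e$ for influence maximization is due to [15], and it is optimal on directed graphs. For undirected graphs, see [16, 26]. Bharathi, Kempe and Salek [5] and Hassin, Ravi, Salman and Segev [13] gave approximation schemes on bidirected trees. Požar [24] implements the greedy algorithm exactly on graphs of bounded treewidth. Narayanaswamy, Nasre and Vijayaragunathan [23] obtained a planar PTAS for one-hop coverage in the linear reliability order model, where failures are nested and there are at most $|E|+1$ possible worlds.

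The separator analysis of local search goes back to Mustafa and Ray [22] and to Chan and Har-Peled [6]. Cohen-Addad, Klein and Mathieu [9] applied it to clustering in minor-free metrics. Chaplick, De, Ravsky and Spoerhase [7] applied it to deterministic maximum coverage, and we follow them in using balanced pieces to respect the budget. Our recursive division is that of Frederickson [10].

Combining an edge-by-edge exploration with correlation inequalities is an established method in percolation; see Gladkov [11]. Our random sets of terminals play the role of the ghost field of Aizenman and Barsky [1]. Lemma 11 is related in spirit to the inequality conjectured by Kozma and Nitzan [18], whose recent proofs (see [14]) also use the correlation inequality of [3]. We do not use the Kozma–Nitzan inequality.

## 2 Preliminaries

We identify a vertex with the corresponding singleton. The *cluster* $C(S)$ is the set of vertices joined to $S$ by open paths.

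**Coverage Functions.** Let $R_v$ be the random set of vertices that would cover $v$ if selected. For IM, $R_v=C(v)$. For PBDS, $R_v$ consists of $v$ and its neighbours along open edges. For $X,R\subseteq V$, define
$$\mu_X(R)=\mathbf 1[R\cap X=\emptyset]\sum_v w(v)\Pr(R_v=R).$$
We regard $\mu_X$ as a measure on vertex sets. Then
$$f_X(S)=\mu_X\{R: R\cap S\ne\emptyset\},\qquad \sum_R\mu_X(R)\,|R\cap T|=\sum_{u\in T}f_X(u).\tag{1}$$
In particular, $f_X$ is monotone and subadditive, and
$$f_{X\cup Y}(S)\ \le\ f_X(S)\ \le\ f_{X\cup Y}(S)+f_X(Y).\tag{2}$$

When $L,M,\mathcal P$ and $t$ are fixed, the *defect* of a set function $g$ is
$$\Delta(g)=(1-t)g(L)+t\,g(M)-\mathbb E g(S_t).$$
It is linear in $g$.

**Exploration and Correlation Inequalities.** Conditioned on $C(S)$ and on the states of the edges with an endpoint in it, the remaining edges are independent and have their original probabilities. We call this the *Markov property*.

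The *exploration from $v$* uses a fixed order on the edges and starts with $A_0=\{v\}$. Step $i+1$ reveals the first unrevealed edge with an endpoint in $A_i$. If that edge is open, its endpoints are added to $A_i$ to form $A_{i+1}$. If it is closed, or if no such edge exists, then $A_{i+1}=A_i$. Thus $A_{|E|}=C(v)$. We write $\Pr_i$ and $\mathbb E_i$ for probability and expectation conditioned on the first $i$ steps. Under $\Pr_i$, the unrevealed edges are independent and have their original probabilities.

We use three inequalities for independent edges. By Harris' inequality [12], increasing events are positively correlated. By the BK inequality [4], the probability that two connections are realized by edge-disjoint open paths is at most the product of their probabilities. The third is the following.

**Lemma 5** (van den Berg, Häggström and Kahn [3, Theorem 1.2]). *Suppose that $\Pr(v\not\leftrightarrow Z)>0$. Any two events that are increasing functions of the set of open edges in the component of $v$ are positively correlated given $v\not\leftrightarrow Z$.*

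**Separators.** A $K_h$-minor-free simple graph on $N$ vertices has at most $d_hN$ edges, where $d_h$ depends only on $h$ [20]. A *split* of a set $W$ is a partition $(A,B,D)$ of $W$ with $|A|,|B|\le 2|W|/3$. It *separates* a graph on $W$ if no edge joins $A$ to $B$.

**Lemma 6.** *For every $h$ there is a constant $c_h$ such that the following hold for $N\ge2$.*

*(a)* (Alon, Seymour and Thomas [2]) *A $K_h$-minor-free graph on $N$ vertices is separated by a split with $|D|\le c_h\sqrt N$.*

*(b)* (Lee [19]; see also [17]) *The intersection graph $I$ of $N$ connected vertex sets of a $K_h$-minor-free graph is separated by a split with $|D|\le c_h\sqrt{|E(I)|}\log N$.*

The cited papers prove (b) without the logarithm. The weaker form is enough here.

**Lemma 7.** *Suppose that every $W\subseteq T$ with $|W|\ge2$ is assigned a split of cost at most $c|W|^{4/5}$. Starting from $T$, set $D$ aside and recurse on $A$ and $B$ until all pieces have size at most $q$, where $q\ge1$. The total cost is at most $13c\,q^{-1/5}|T|$.*

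*Proof.* When $W$ is split, charge $c|W|^{-1/5}$ to each of its elements. The split sets containing a given element have size greater than $q$, and each has at most $2/3$ of the size of the previous one. Hence the element pays at most $cq^{-1/5}/(1-(2/3)^{1/5})\le13cq^{-1/5}$. ∎

**A Numerical Inequality.**

**Lemma 8.** *Let $\eta\le1/2$, $t\in[0,1]$ and $a_i,b_i\in[0,2\eta]$. Put $x_i=(1-t)a_i+tb_i$. Then*
$$\prod_i(1-x_i)\le(1-t)\prod_i(1-a_i)+t\prod_i(1-b_i)+\eta\sum_i x_i .$$

*Proof.* By convexity, the left side is at most $e^{-\sum x_i}\le(1-t)e^{-\sum a_i}+te^{-\sum b_i}$. Replacing one factor at a time gives
$$e^{-\sum a_i}-\prod_i(1-a_i)\le\sum_i(e^{-a_i}-1+a_i)\le\tfrac12\sum_i a_i^2\le\eta\sum_i a_i .$$
The same bound holds for the $b_i$. ∎

## 3 Hardness Results

*Proof of Theorem 2.* (i) Given an instance on $n$ vertices, construct a graph in $\mathcal C$ with a $K_n$ minor, and index its branch sets $B_u$ by the vertices $u$ of the instance. Give probability $1$ to the edges inside branch sets. For each edge $uv$ of the instance, give probability $p(uv)$ to one edge between $B_u$ and $B_v$. All other edges get probability $0$. One vertex of $B_u$ gets weight $w(u)$, and all other vertices get weight $0$.

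Selecting a vertex of $B_u$ has the same effect as selecting $u$, and vertices outside the branch sets contribute nothing. A randomized PTAS on $\mathcal C$ would therefore give one on all graphs, contradicting APX-hardness [16, 26]. Every minor-closed class other than the class of all graphs excludes some $K_h$, so the last assertion follows from Theorem 1.

(ii) Independent Set is NP-hard on cubic planar graphs [21]. Take such a graph with $n$ vertices and $m$ edges. Use unit weights and the probability $p=1/(4nm^2)$ on every edge. A $k$-set $S$ that spans $e(S)$ edges has $3k-2e(S)$ outgoing edges. Treating separately the worlds with at least two open edges, we get
$$f(S)=k+p(1-p)^{m-1}\bigl(3k-2e(S)\bigr)+\rho(S),\qquad 0\le\rho(S)\le n\tbinom m2p^2\le p/8 .$$
Since $(1-p)^{m-1}\ge1/2$, an independent $k$-set beats every non-independent $k$-set by more than $p/2$. The optimum is at most $n$. Hence a $(1-p/(2n))$-approximate solution, padded to size $k$, is independent whenever an independent $k$-set exists. ∎

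## 4 IM and PBDS on Minor-Free Graphs: The PTAS

In this section we derive Theorems 1 and 3 from Theorem 4.

### 4.1 The Algorithm

Let $\epsilon\le1/10$, and let $\mathrm{OPT}$ be the optimum value. We may assume that $w_{\max}=\max_v w(v)>0$. Note that $\mathrm{OPT}\ge w_{\max}$. Set
$$\xi=\epsilon w_{\max}/k,\qquad \eta=(\epsilon^2/60)^2,\qquad r=r(h,\eta).$$

The algorithm uses a monotone submodular function $\hat f$ with $\hat f(\emptyset)=0$ and
$$|\hat f(S)-f(S)|\le\xi\quad\text{for all }S\subseteq V.\tag{3}$$
For PBDS, take $\hat f=f$. For IM, let $\hat f(S)$ be the average weight of $C(S)$ over $\lceil2n^3k^2/\epsilon^2\rceil$ independent worlds, sampled once. By Hoeffding's inequality, a fixed $S$ violates (3) with probability at most $2e^{-4n}$. So (3) holds with probability at least $1-2^{-n}$.

> **Algorithm 1**
>
> 1. If $k\le1/\epsilon$, return a $k$-set that maximizes $\hat f$.
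> 2. Let $\ell=\lceil\epsilon k\rceil$. Build a set $X$ by $\ell$ greedy steps with respect to $\hat f$.
> 3. Let $L$ be any set of $k-\ell$ vertices.
> 4. While some $L'$ with $|L'|=|L|$ and $|L'\setminus L|\le r$ satisfies $\hat f(X\cup L')>\hat f(X\cup L)+\xi$, replace $L$ by $L'$.
> 5. Return $X\cup L$.

Since $\hat f\le nw_{\max}$, Step 4 makes at most $nk/\epsilon$ replacements. Each requires $n^{O(r)}$ evaluations of $\hat f$. The running time is therefore polynomial for fixed $h$ and $\epsilon$.

### 4.2 Approximation Analysis

For a part $P$, let $L[P]=(L\setminus P)\cup(M\cap P)$.

**Lemma 9.** *The partition of Theorem 4 satisfies*
$$\sum_{P\in\mathcal P}\bigl(f_X(L[P])-f_X(L)\bigr)\ \ge\ f_X(M)-f_X(L)-12\sqrt\eta\,\Lambda .$$

*Proof.* Fix $R\subseteq V$ and let $\chi(S)=\mathbf 1[R\cap S\ne\emptyset]$. We claim that
$$\mathbb E\chi(S_t)-\chi(L)\ \le\ t\sum_P\bigl(\chi(L[P])-\chi(L)\bigr)+t^2|R\cap T|.\tag{4}$$
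Let $a\le|R\cap T|$ be the number of parts that meet $R\cap M$. There are three cases.

- If $\chi(L)=0$, the sum equals $a$, and the left side is $1-(1-t)^a\le ta$.
- If $\chi(L)=1$ and $\chi(L[P])=0$ for some $P$, then $P$ contains $R\cap L$ and misses $R\cap M$. This $P$ is unique, so the sum equals $-1$. The left side is $-t(1-t)^a\le-t+t^2a$.
- Otherwise the sum is zero and the left side is nonpositive.

Multiply (4) by $\mu_X(R)$ and sum over $R$. By (1),
$$\mathbb E f_X(S_t)-f_X(L)\le t\sum_P\bigl(f_X(L[P])-f_X(L)\bigr)+t^2\Lambda .$$
By Theorem 4, the left side is at least $t(f_X(M)-f_X(L))-11\eta\Lambda$. Take $t=\sqrt\eta$ and divide by $t$. ∎

*Proof of Theorems 1 and 3.* Assume (3). Step 1 loses at most $2\xi\le2\epsilon\,\mathrm{OPT}$, so suppose that $k>1/\epsilon$. Then $\epsilon k\le\ell\le2\epsilon k$.

By submodularity, the marginal value under $\hat f$ of any vertex after Step 2 is at most each of the $\ell$ greedy gains, and hence at most $\hat f(X)/\ell$. Thus, for every $u$,
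$$f_X(u)\le\frac{\mathrm{OPT}+\xi}{\ell}+2\xi\le\frac{2\,\mathrm{OPT}}{\epsilon k}=:\kappa .$$

By (1), a uniformly random $(k-\ell)$-subset of an optimal $k$-set has expected value at least $(1-\ell/k)\mathrm{OPT}$. Fix such a subset $M$ with $f(M)\ge(1-2\epsilon)\mathrm{OPT}$. Apply Lemma 9 to $X$, $M$ and the final set $L$. Here $\Lambda\le5\,\mathrm{OPT}/\epsilon$, so $12\sqrt\eta\,\Lambda\le\epsilon\,\mathrm{OPT}$.

Every $L[P]$ is a candidate in Step 4, and therefore $f_X(L[P])-f_X(L)\le3\xi$. There are at most $k$ parts, because each contains a vertex of $L$. It follows that
$$f(X\cup L)\ \ge\ f(X\cup M)-3k\xi-\epsilon\,\mathrm{OPT}\ \ge\ (1-6\epsilon)\mathrm{OPT}.$$
Rescaling $\epsilon$ completes the proof. ∎

## 5 Two Inequalities for General Uncertain Graphs

The results of this section make no assumption on the graph.

### 5.1 Approximate Concavity

In the next lemma, each part $P$ comes with a superset $P^+$ of nearby terminals. Interactions with nearby and with distant terminals are bounded in different ways.

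**Lemma 10.** *Let $v$ be a vertex and $g(S)=\Pr(v\leftrightarrow S)$. Let $\mathcal P$ be a partition of $T=L\cup M$, and let $P\subseteq P^+\subseteq T$ for each part $P$. For $\eta\in(0,1/2)$ and every $t\in[0,1]$, we have $\Delta(g)\le\eta\sum_Pg(P)+\Gamma$, where*
$$\Gamma=\sum_{P}\Bigl(\Pr\bigl(v\leftrightarrow P,\ v\leftrightarrow P^+\setminus P\bigr)+\frac{g(P)}{\eta}\Pr\bigl(P\leftrightarrow T\setminus P^+\bigr)\Bigr).$$

*Proof.* **Normalization.** Delete the edges of probability zero. Replace every other edge $e$ by a path of $N$ edges of probability $p(e)^{1/N}$, with $N$ large. This preserves the joint distribution of all connections among the original vertices.

Next, attach a new path of $N$ edges of probability $1/2$ to $v$, and let its far end take the role of $v$. This multiplies both sides of the claimed inequality by $2^{-N}$. We may therefore assume that every edge has probability at least $1/2$ and that $g(T)<\eta$.

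**Stopped probabilities.** Run the exploration from $v$. For $B\subseteq T$, consider the martingale $\pi_i(B)=\Pr_i(v\leftrightarrow B)$. It starts below $\eta$ and ends in $\{0,1\}$. Its next value is largest when the next edge is open, which happens with probability at least $1/2$. Hence $\pi_{i+1}(B)\le2\pi_i(B)$.

Let $\tau_B$ be the first $i$ with $\pi_i(B)\ge\eta$, and let $\lambda_B=\pi_{\tau_B}(B)$. If there is no such $i$, put $\tau_B=\infty$ and $\lambda_B=0$; in that case the martingale ends at $0$. By the doubling bound and optional stopping,
$$0\le\lambda_B<2\eta,\qquad \mathbb E\lambda_B=g(B),\qquad \Pr(\tau_B<\infty)\le g(B)/\eta .\tag{5}$$
Moreover, $B\cap A_i=\emptyset$ for $i\le\tau_B$, because $\pi_i(B)<1$ at those times.

For $S\subseteq T$, define $\Pi(S)=\prod_P(1-\lambda_{S\cap P})$. We claim that
$$0\ \le\ 1-g(S)-\mathbb E\,\Pi(S)\ \le\ \Gamma .\tag{6}$$

**Proof of (6).** Fix $S$. Initially all parts are *active*. After step $i$, *retire* the parts $P$ with $\tau_{S\cap P}=i$, one at a time. Throughout this process, track the quantity
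$$\Psi=\prod_{P\text{ retired}}(1-\lambda_{S\cap P})\ \cdot\ \Pr\nolimits_i\Bigl(v\not\leftrightarrow\bigcup_{P\text{ active}}(S\cap P)\Bigr).$$
Initially $\Psi=1-g(S)$. At the end $\Psi=\Pi(S)$, since a part that never retires has $\lambda_{S\cap P}=0$ and $v\not\leftrightarrow S\cap P$. Revealing an edge does not change $\Psi$ in conditional expectation. So the middle expression in (6) is the expected total decrease of $\Psi$ at retirements.

Suppose that $P$ retires after step $i$. Let $B=S\cap P$, and let $B'$ be the union of the sets $S\cap P'$ over the other active parts. Then $\Psi$ decreases by a number in $[0,1]$ times
$$c=\Pr\nolimits_i(v\leftrightarrow B,\ v\leftrightarrow B')-\Pr\nolimits_i(v\leftrightarrow B)\Pr\nolimits_i(v\leftrightarrow B').$$
By Harris' inequality, $c\ge0$. This gives the lower bound in (6).

For the upper bound, recall that $B$ and $B'$ are disjoint from $A_i$. If both are connected to $v$, choose an open path from each of them to $A_i$, stopped at its first vertex in $A_i$. These paths use only unrevealed edges. By the BK inequality, the conditional probability that they can be chosen edge-disjoint is at most $\Pr_i(v\leftrightarrow B)\Pr_i(v\leftrightarrow B')$.

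If the paths share an edge, they share a vertex outside $A_i$. Let $u\in T\setminus P$ be the start of the path from $B'$. If $u\in P^+$, then $v$ is connected to both $P$ and $P^+\setminus P$. Otherwise, $P$ is connected to $T\setminus P^+$ by an open path that avoids $A_i$. All edges of $G-A_i$ are unrevealed, so this event has conditional probability at most $\Pr(P\leftrightarrow T\setminus P^+)$. Therefore
$$c\le\Pr\nolimits_i(v\leftrightarrow P,\ v\leftrightarrow P^+\setminus P)+\Pr(P\leftrightarrow T\setminus P^+).$$
Take expectations at $i=\tau_{S\cap P}$, on the event that this time is finite. The first term contributes at most its unconditional probability. By (5), the second is multiplied by at most $g(P)/\eta$. Summing over $P$ proves (6).

**Conclusion.** Choose $S_t$ independently of the world. The upper bound in (6) for $S_t$, and the lower bound for $L$ and $M$, give
$$\Delta(g)\le\Gamma+\mathbb E\bigl[\Pi(S_t)-(1-t)\Pi(L)-t\,\Pi(M)\bigr].$$
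In a fixed world, the average of $\Pi(S_t)$ over $S_t$ is $\prod_P\bigl(1-(1-t)\lambda_{L\cap P}-t\lambda_{M\cap P}\bigr)$. By Lemma 8 and (5), the last expectation is at most $\eta\sum_Pg(P)$. ∎

### 5.2 Conditioning on a Connection

By Harris' inequality, a rare decreasing event remains rare when we condition on $v\leftrightarrow P$. This can fail if we also condition on $v\not\leftrightarrow Z$. The next lemma restores it outside an exceptional event. It is important that this event depends neither on $P$ nor on the decreasing event.

**Lemma 11.** *Let $v\in V$, $Z\subseteq V$ and $\alpha\in(0,1/2]$, and let $\mathcal D=\{v\not\leftrightarrow Z\}$. There is an event $\mathcal B\subseteq\mathcal D$ with $\Pr(\mathcal B)\le3\alpha\Pr(v\leftrightarrow Z)$ such that the following holds. For every $P\subseteq V$ and every decreasing function $\phi$ from worlds to $[0,1]$,*
$$\mathbb E\bigl[\phi\cdot\mathbf 1[v\leftrightarrow P]\cdot\mathbf 1_{\mathcal D\setminus\mathcal B}\bigr]\ \le\ \sqrt{e^{1/\alpha^3}\,\mathbb E\phi}\ \cdot\Pr(v\leftrightarrow P,\ \mathcal D).$$

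*Proof.* Run the exploration from $v$. Let $y_i=\Pr_i(\mathcal D)$ and $\sigma_i=\mathbb E_i(y_{i+1}-y_i)^2$. Let $\mathcal B$ be the event that $\mathcal D$ holds and that either $\min_i y_i<\alpha$ or $\sum_i\sigma_i>1/\alpha$.

Let $\mathcal H$ be the event $\min_i y_i<\alpha$. Stopping at the first such $i$ gives
$$\Pr(\mathcal D\cap\mathcal H)\le\alpha\Pr(\mathcal H),\qquad \Pr(v\leftrightarrow Z)\ge(1-\alpha)\Pr(\mathcal H).$$
Hence $\Pr(\mathcal D\cap\mathcal H)\le2\alpha\Pr(v\leftrightarrow Z)$. Also, $\mathbb E\sum_i\sigma_i=\operatorname{Var}(\mathbf 1_{\mathcal D})\le\Pr(v\leftrightarrow Z)$. Markov's inequality now gives the bound on $\Pr(\mathcal B)$.

Fix $P$ and $\phi$. We may assume that $\Pr(v\leftrightarrow P,\mathcal D)>0$. Let $\mathbb E^*$ denote expectation conditioned on this event, and let $\phi_i=\mathbb E_i\phi$. Consider a history of $i$ steps that has positive probability under this conditioning, so that $y_i>0$. We claim that
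$$\mathbb E^*_i\sqrt{\phi_{i+1}}\ \le\ \sqrt{\phi_i}\,\exp\Bigl(\frac{\sigma_i}{2y_i^2}\Bigr).\tag{7}$$

This is trivial if the next step is deterministic. Otherwise, let $e$ be the edge it reveals. Since $e$ has an endpoint in $A_i$, it is open exactly when it is an open edge of the component of $v$. By Lemma 5, applied to the product measure $\Pr_i$,
$$\Pr\nolimits_i(e\text{ open}\mid v\leftrightarrow P,\ \mathcal D)\ \ge\ \Pr\nolimits_i(e\text{ open}\mid\mathcal D).$$
As $\phi$ is decreasing, $\phi_{i+1}$ is no larger when $e$ is open than when it is closed. Together with the Cauchy–Schwarz inequality, this yields
$$\mathbb E^*_i\sqrt{\phi_{i+1}}\le\mathbb E_i\bigl[\sqrt{\phi_{i+1}}\bigm|\mathcal D\bigr]=\frac{\mathbb E_i\bigl[\sqrt{\phi_{i+1}}\,y_{i+1}\bigr]}{y_i}\le\sqrt{\phi_i}\,\sqrt{1+\sigma_i/y_i^2},$$
which implies (7).

By (7), the process $\sqrt{\phi_i}\exp\bigl(-\sum_{j<i}\sigma_j/(2y_j^2)\bigr)$ is a supermartingale under $\mathbb E^*$. On $\mathcal D\setminus\mathcal B$, the sum in the exponent is at most $1/(2\alpha^3)$. Since $\phi_{|E|}\le\sqrt{\phi_{|E|}}$, we obtain
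$$\mathbb E^*\bigl[\phi_{|E|}\mathbf 1_{\mathcal D\setminus\mathcal B}\bigr]\le\sqrt{e^{1/\alpha^3}\,\mathbb E\phi}.$$
The events $\{v\leftrightarrow P\}$, $\mathcal D$ and $\mathcal B$ are determined by the complete exploration, so we may replace $\phi_{|E|}$ by $\phi$ on the left. Multiplying by $\Pr(v\leftrightarrow P,\mathcal D)$ completes the proof. ∎

## 6 Partitioning the Terminals

### 6.1 Clusters in Minor-Free Graphs

Let $G$ be $K_h$-minor-free, let $T\subseteq V$ be any set of terminals, and let $b\ge1$ be an integer. Call a vertex set *small* if it contains at most $b$ terminals.

**Lemma 12.** *Let $C(\cdot)$ and $C'(\cdot)$ denote the clusters in two independent worlds. For every $W\subseteq T$,*
$$\sum_{s,u\in W}\Pr\bigl(C(s)\text{ and }C'(u)\text{ are small and intersect}\bigr)\le(2d_h+1)b^2|W| .$$

*Proof.* Fix $s$ and $u$. Form a third world that agrees with the first on the edges with an endpoint in $C(s)$, and with the second on all other edges. By the Markov property, it is distributed as a possible world. Its clusters $C''(\cdot)$ satisfy $C''(s)=C(s)$.

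Suppose that $C(s)$ and $C'(u)$ are small and intersect. If $u\in C(s)$, then $C''(u)=C''(s)$. Otherwise, $C''(u)$ is the cluster of $u$ in the second world restricted to $G-C(s)$. It is contained in $C'(u)$, so it is small. Follow an open path of the second world from $u$ until it first enters $C(s)$. Its last edge is an edge of $G$ between $C''(u)$ and $C''(s)$.

The term for $(s,u)$ is therefore at most the probability that, in a single world, $C(s)$ and $C(u)$ are small and are equal or adjacent in $G$. In any world, contract the clusters that meet $W$ and delete the others. The resulting minor has at most $|W|$ vertices and $d_h|W|$ edges. Each vertex accounts for at most $b^2$ of the ordered pairs in question, and each edge for at most $2b^2$. ∎

For disjoint $A,B\subseteq T$, define
$$\operatorname{cut}(A,B)=\sum_{s\in A}\Pr\bigl(C(s)\text{ is small and meets }B\bigr)+\sum_{s\in B}\Pr\bigl(C(s)\text{ is small and meets }A\bigr).$$

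**Lemma 13.** *Every $W\subseteq T$ with $N=|W|\ge2$ has a split $(A,B,D)$ with $|D|+\operatorname{cut}(A,B)\le c'_h\,bN^{4/5}$, where $c'_h$ depends only on $h$.*

*Proof.* Let $m=\lceil N^{1/4}\rceil$. For each $s\in W$, draw $m$ samples of $C(s)$, using $mN$ independent worlds in total. Let $U_s$ be the union of $\{s\}$ and the small samples for $s$. It is a connected set of $G$. Let $I$ be the intersection graph of these sets, with vertex set $W$.

An edge $su$ of $I$ arises from two intersecting small samples, or because one of $s,u$ lies in a small sample for the other. By Lemma 12,
$$\mathbb E|E(I)|\le m^2(2d_h+1)b^2N+mbN\le(2d_h+2)m^2b^2N .$$
Thus $|E(I)|\le(4d_h+4)m^2b^2N$ with probability at least $1/2$.

Fix disjoint $A,B\subseteq W$ with $\operatorname{cut}(A,B)>2N/m$. If $I$ has no edge between them, then no small sample for either side meets the other side. The samples are independent, so this has probability at most $e^{-m\operatorname{cut}(A,B)}<e^{-2N}$. There are at most $3^N$ pairs $(A,B)$, and $3^Ne^{-2N}<1/2$.

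Hence there is an outcome in which the bound on $|E(I)|$ holds and every split that separates $I$ has $\operatorname{cut}(A,B)\le2N/m$. For this outcome, Lemma 6(b) gives a split with
$$|D|+\operatorname{cut}(A,B)\le c_h\sqrt{4d_h+4}\;mb\sqrt N\log N+2N/m\le c'_h\,bN^{4/5}. \qquad ∎$$

Given $Y\subseteq T$ and a partition $\mathcal Q$ of $T$, say that a terminal $s$ *escapes* if $C(s)$ avoids $Y$ and contains a terminal outside the part of $s$.

**Lemma 14.** *For every $h$ and $\delta\in(0,1)$ there is an integer $q(\delta)$, polynomial in $1/\delta$ for fixed $h$, with the following property. For every $K_h$-minor-free uncertain graph and every $T\subseteq V$, there are a set $Y\subseteq T$ with $|Y|\le\delta|T|$ and a partition $\mathcal Q$ of $T$ into parts of size at most $q(\delta)$, such that every terminal escapes with probability at most $\delta$.*

*Proof.* Let $b$ and $q=q(\delta)$ be the least positive integers with $3e^{-\delta b/8}\le\delta^2/8$ and $13c'_hb\,q^{-1/5}\le\delta^2/8$.

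Apply Lemma 7 to the splits of Lemma 13, with cost $|D|+\operatorname{cut}(A,B)$. The total cost is at most $\delta^2|T|/8$. Let $Y'$ be the union of the sets $D$, so that $|Y'|\le\delta^2|T|/8$. Let $\mathcal Q$ consist of the nonempty final pieces and the singletons of $Y'$. Suppose that $C(s)$ is small, avoids $Y'$, and contains a terminal $u$ from another part. Then some split put one of $s,u$ in $A$ and the other in $B$. So the probabilities of these events, summed over $s$, are at most the total cost.

To deal with clusters that are not small, put each terminal in a set $Y''$ independently with probability $\delta/8$. Such a cluster avoids $Y''$ with probability at most $e^{-\delta b/8}$. By Markov's inequality, we can fix $Y''$ with
$$|Y''|\le\frac{3\delta}8|T|,\qquad\sum_{s\in T}\Pr\bigl(C(s)\text{ is not small and avoids }Y''\bigr)\le\frac{\delta^2}8|T| .$$

With respect to $Y'\cup Y''$, the escape probabilities sum to at most $\delta^2|T|/4$. At most $\delta|T|/4$ of them exceed $\delta$. Obtain $Y$ by adding the corresponding terminals to $Y'\cup Y''$. Then $|Y|\le\delta|T|$, the terminals of $Y$ never escape, and no escape probability has increased. ∎

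### 6.2 A Hierarchy of Balanced Partitions

Lemma 14 controls each terminal separately, whereas Lemma 10 requires that a whole part rarely has a distant connection. We obtain this by using two scales, a part $P$ and a much larger part $P^+$ containing it. Averaging over many scales makes the interactions inside $P^+$ negligible.

**Lemma 15.** *Let $|L|=|M|$ and $T=L\cup M$. For $1\le j\le J$, let $\mathcal Q_j$ be a partition of $T$ into parts of size at most $q_j$. There are partitions $\mathcal P_1,\dots,\mathcal P_J,\mathcal P_{J+1}=\{T\}$ of $T$ into balanced parts, each refining the next, with the following properties. For $P\in\mathcal P_j$, write $P^+$ for the part of $\mathcal P_{j+1}$ that contains $P$.*

*(a) For $j\le J$, the parts of $\mathcal P_j$ have size at most $3q_j^2$.*

*(b) Two terminals that share a part of $\mathcal Q_i$ for every $i\ge j$ share a part of $\mathcal P_j$.*

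*(c) For every $Z\subseteq V$, some $j\le J$ satisfies*
$$\sum_{P\in\mathcal P_j}\mu_Z\{R: R\text{ meets both }P\text{ and }P^+\setminus P\}\le\frac2J\sum_{u\in T}f_Z(u).$$

*Proof.* We first observe that a list of integers in $[-q,q]$ with sum zero can be divided into zero-sum groups of at most $2q+1$ entries. Order the list by appending a nonpositive entry when the current sum is positive, and a nonnegative entry otherwise. All partial sums then lie in $[-q,q]$. If there are more than $2q+1$ entries, two of the first $2q+2$ partial sums coincide. Remove the zero-sum block between them and repeat.

Construct $\mathcal P_j$ for $j=J,\dots,1$. Cut each part of $\mathcal P_{j+1}$ into its nonempty intersections $Q$ with the parts of $\mathcal Q_j$. The numbers $|Q\cap L|-|Q\cap M|$ lie in $[-q_j,q_j]$ and sum to zero. Group the pieces as above, and take the unions of the groups as parts of $\mathcal P_j$. These parts are balanced and have size at most $q_j(2q_j+1)$, which gives (a). Property (b) follows by downward induction.

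For (c), let $n_j(R)$ be the number of parts of $\mathcal P_j$ that meet $R$. If $R$ meets $a\ge2$ parts of $\mathcal P_j$ inside one part of $\mathcal P_{j+1}$, then that part contributes $a-1\ge a/2$ to $n_j(R)-n_{j+1}(R)$. Hence $R$ is counted at most $2(n_j(R)-n_{j+1}(R))$ times at level $j$, and at most $2|R\cap T|$ times over all levels. Now use (1) and average over $j$. ∎

## 7 Proof of the Concavity Theorem

Both cases of Theorem 4 use the parameters
$$J=\lceil\eta^{-2}\rceil,\qquad\alpha=\eta^5,\qquad\gamma=\eta^4e^{-1/\alpha^3}.$$
Given a function $q(\cdot)$, define for $1\le j\le J$
$$\delta_1=\eta,\qquad r_j=3q(\delta_j)^2,\qquad\delta_{j+1}=\tfrac12\min\{\delta_j,\ \gamma/r_j\},$$
and let $r=\max_{j\le J}r_j$. Then
$$\sum_j\delta_j\le2\eta,\qquad r_j\sum_{i>j}\delta_i\le\gamma .\tag{8}$$
In both cases $q$ depends only on $h$ and is polynomial in $1/\delta$. So $r$ depends only on $h$ and $\eta$, and $r\le2^{2^{O(1/\eta^2)}}$ for fixed $h$. We must find a partition with $\Delta(f_X)\le11\eta\Lambda$ for all $t$.

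### 7.1 Influence Maximization

*Proof of Theorem 4 for IM.* **Choosing the partition.** Put each terminal in a set $Y_0$ independently with probability $\eta$. Since $x(1-\eta)^x\le1/\eta$ for $x\ge0$, equation (1) gives
$$\mathbb E\sum_R\mu_{X\cup Y_0}(R)|R\cap T|^2=\sum_R\mu_X(R)|R\cap T|^2(1-\eta)^{|R\cap T|}\le\Lambda/\eta .$$
By Markov's inequality, we can fix $Y_0$ so that $|Y_0|\le3\eta|T|$ and the sum on the left is at most $3\Lambda/\eta$.

Take $q$ from Lemma 14. For $1\le j\le J$, let $(Y_j,\mathcal Q_j)$ be given by that lemma with $\delta=\delta_j$. Put $Y=Y_0\cup\dots\cup Y_J$ and $Z=X\cup Y$. By (8), $|Y|\le5\eta|T|$, so $f_X(Y)\le5\eta\Lambda$. By (2), it suffices to prove that $\Delta(f_Z)\le6\eta\Lambda$. Since $Y_0\subseteq Y\subseteq T$, we also have
$$f(Z)\le\Lambda,\qquad\sum_{u\in T}f_Z(u)\le\Lambda,\qquad\sum_R\mu_Z(R)|R\cap T|^2\le3\Lambda/\eta .\tag{9}$$

Apply Lemma 15, choose $j$ as in part (c) for this $Z$, and let $\mathcal P=\mathcal P_j$. Its parts are balanced and have size at most $r_j\le r$. Moreover,
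$$E_{\rm near}:=\sum_{P\in\mathcal P}\mu_Z\{R:R\text{ meets both }P\text{ and }P^+\setminus P\}\le2\eta^2\Lambda\le\eta\Lambda .$$

**Removing the cluster of $Z$.** Let $\mathcal G'$ be the random uncertain graph obtained by deleting all edges with an endpoint in $C(Z)$. For $P\in\mathcal P$, define
$$\phi_P=\Pr\nolimits_{\mathcal G'}(P\leftrightarrow T\setminus P^+).$$
This is a function of $C(Z)$. It is a decreasing function of the world, because opening edges can only enlarge $C(Z)$.

By the Markov property, $\mathbb E\phi_P$ is the probability that some $s\in P$ has a cluster that avoids $Z$ and meets $T\setminus P^+$. By Lemma 15(b), such an $s$ escapes with respect to $(Y_i,\mathcal Q_i)$ for some $i>j$. Hence (8) gives
$$\mathbb E\phi_P\le\gamma .\tag{10}$$

Condition on $C(Z)$. For $v\notin C(Z)$, the cluster of $v$ is then distributed as its cluster in $\mathcal G'$. Apply Lemma 10 in $\mathcal G'$ to each such $v$, multiply by $w(v)$, sum over $v$, and average over $C(Z)$. This gives
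$$\Delta(f_Z)\le\eta\sum_Pf_Z(P)+E_{\rm near}+\frac{E_{\rm far}}\eta\le2\eta\Lambda+\frac{E_{\rm far}}\eta,\tag{11}$$
where
$$E_{\rm far}=\sum_vw(v)\sum_P\mathbb E\bigl[\phi_P\cdot\mathbf 1[v\leftrightarrow P,\ v\not\leftrightarrow Z]\bigr].$$

**Bounding $E_{\rm far}$.** Let $\mathcal B_v\subseteq\{v\not\leftrightarrow Z\}$ be the event given by Lemma 11 for $v$, $Z$ and $\alpha$ in the original graph $\mathcal G$. By that lemma, (9) and (10), the contribution to $E_{\rm far}$ from outside the events $\mathcal B_v$ is at most
$$\sqrt{e^{1/\alpha^3}\gamma}\ \sum_Pf_Z(P)\le\eta^2\Lambda .$$

On $\mathcal B_v$, use $\sum_P\phi_P\mathbf 1[v\leftrightarrow P]\le|C(v)\cap T|$. By the Cauchy–Schwarz inequality, Lemma 11 and (9), the remaining contribution is at most
$$\Bigl(\sum_vw(v)\Pr(\mathcal B_v)\Bigr)^{1/2}\Bigl(\sum_R\mu_Z(R)|R\cap T|^2\Bigr)^{1/2}\le\sqrt{3\alpha f(Z)}\,\sqrt{3\Lambda/\eta}\le3\eta^2\Lambda .$$
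Thus $E_{\rm far}\le4\eta^2\Lambda$, and (11) gives $\Delta(f_Z)\le6\eta\Lambda$. The choice of $\mathcal P$ did not depend on $t$, so the theorem follows. ∎

### 7.2 Budgeted Dominating Sets

For PBDS, the events $u\in R_v$ are independent for fixed $v$. This allows a direct argument in place of Section 5.

*Proof of Theorem 4 for PBDS.* Set $p(vv)=1$, and $p(uv)=0$ for distinct non-adjacent $u,v$. Then $f_X=\sum_vw'(v)g_v$, where
$$w'(v)=w(v)\prod_{u\in X}(1-p(uv)),\qquad g_v(S)=1-\prod_{u\in S\setminus X}(1-p(uv)).$$

For $v\in T$, let $s(v)=v$. For each $v\notin T$ with a neighbour in $T$, let $s(v)$ be a neighbouring terminal $u$ that maximizes $g_v(u)$, and contract $v$ into it. Delete all other non-terminals. We obtain a minor $G_T$ on $T$ in which every terminal of the closed neighbourhood $N[v]$ is equal or adjacent to $s(v)$.

By Lemmas 6(a) and 7, there is a function $q$, polynomial in $1/\delta$, with the following property. For each $j$ we can choose a set $Y_j\subseteq T$ of size at most $\delta_j|T|$, and a partition $\mathcal Q_j$ of $T$ into parts of size at most $q(\delta_j)$, such that every edge of $G_T-Y_j$ lies inside a part. Apply Lemma 15, choose $j$ as in part (c) for $Z=X$, and let $\mathcal P=\mathcal P_j$. Put $Y=\bigcup_{i>j}Y_i$. By (8), $f_X(Y)\le\gamma\Lambda/r_j$.

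We claim that every $v$ with $w'(v)>0$ satisfies
$$\Delta(g_v)\le\eta\sum_Pg_v(P)+\frac1\eta\sum_Pg_v(P)\,g_v(P^+\setminus P)+\frac{r_j}\eta\,g_v(Y).\tag{12}$$
If $g_v(P)\le\eta$ for all $P$, this follows from Lemma 8 applied to the numbers $g_v(L\cap P)$ and $g_v(M\cap P)$.

Otherwise, fix $P$ with $g_v(P)>\eta$. The function $S\mapsto g_v(S\cap P)$ has defect zero, and $0\le g_v(S)-g_v(S\cap P)\le g_v(T\setminus P)$ for $S\subseteq T$. Therefore
$$\Delta(g_v)\le g_v(P^+\setminus P)+g_v(T\setminus P^+).$$
The first term is at most the middle term of (12). For the second, choose $u\in P$ with $g_v(u)>\eta/r_j$. Since $v\notin X$, the choice of $s(v)$ gives $g_v(s(v))\ge g_v(u)$. If $u$ or $s(v)$ lies in $Y$, the last term of (12) is at least $1$. If neither does, Lemma 15(b) shows that all terminals of $N[v]\setminus Y$ lie in the same part of $\mathcal P_{j+1}$ as $s(v)$. One of them is $u$, so this part is $P^+$. Hence $g_v(T\setminus P^+)\le g_v(Y)$, and (12) follows.

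Multiply (12) by $w'(v)$ and sum over $v$. By independence, $\sum_vw'(v)g_v(P)g_v(P^+\setminus P)$ is the term for $P$ in Lemma 15(c). We obtain
$$\Delta(f_X)\le\eta\Lambda+\frac{2\Lambda}{\eta J}+\frac{\gamma\Lambda}{\eta}\le4\eta\Lambda . \qquad ∎$$

## 8 Future Research

- Does IM have a scheme on planar graphs with running time $F(\epsilon)\,n^{O(1)}$? It would also be useful to know whether swaps of size polynomial in $1/\epsilon$ suffice in Algorithm 1.
- Our proof uses the fact that the clusters of a world partition the vertices, which fails for directed edges. Whether the directed independent cascade problem has a PTAS on planar graphs remains open.

## References

1. M. Aizenman and D. J. Barsky. Sharpness of the phase transition in percolation models. *Comm. Math. Phys.* 108, 1987.
2. N. Alon, P. Seymour and R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.* 3, 1990.
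3. J. van den Berg, O. Häggström and J. Kahn. Some conditional correlation inequalities for percolation and related processes. *Random Structures & Algorithms* 29, 2006.
4. J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. *J. Appl. Probab.* 22, 1985.
5. S. Bharathi, D. Kempe and M. Salek. Competitive influence maximization in social networks. *WINE*, 2007.
6. T. M. Chan and S. Har-Peled. Approximation algorithms for maximum independent set of pseudo-disks. *Discrete Comput. Geom.* 48, 2012.
7. S. Chaplick, M. De, A. Ravsky and J. Spoerhase. Approximation schemes for geometric coverage problems. *ESA*, 2018. arXiv:1607.06665.
8. K. Choudhary, A. Cohen, N. S. Narayanaswamy, D. Peleg and R. Vijayaragunathan. Budgeted dominating sets in uncertain graphs. *MFCS*, 2021.
9. V. Cohen-Addad, P. N. Klein and C. Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. *FOCS*, 2016.
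10. G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. *SIAM J. Comput.* 16, 1987.
11. N. Gladkov. Percolation inequalities and decision trees. arXiv:2408.08457, 2024.
12. T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56, 1960.
13. R. Hassin, R. Ravi, F. S. Salman and D. Segev. The approximability of multiple facility location on directed networks with random arc failures. *Algorithmica* 82, 2020.
14. J. Jorritsma. Exploration-based proof of the Kozma–Nitzan inequality. arXiv:2612.12949, 2026.
15. D. Kempe, J. Kleinberg and É. Tardos. Maximizing the spread of influence through a social network. *KDD*, 2003.
16. S. Khanna and B. Lucier. Influence maximization in undirected networks. *SODA*, 2014.
17. T. Korhonen and D. Lokshtanov. Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition. *SODA*, 2024. arXiv:2308.04795.
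18. G. Kozma and S. Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397, 2024.
19. J. R. Lee. Separators in region intersection graphs. *ITCS*, 2017.
20. W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174, 1967.
21. B. Mohar. Face covers and the genus problem for apex graphs. *J. Combin. Theory Ser. B* 82, 2001.
22. N. H. Mustafa and S. Ray. Improved results on geometric hitting set problems. *Discrete Comput. Geom.* 44, 2010.
23. N. S. Narayanaswamy, M. Nasre and R. Vijayaragunathan. Facility location on planar graphs with unreliable links. *CSR*, 2018.
24. M. Požar. Exact greedy influence maximization in linear time on bounded-treewidth graphs. arXiv:2609.19960, 2026.
25. J. S. Provan. The complexity of reliability computations in planar and acyclic graphs. *SIAM J. Comput.* 15, 1986.
26. G. Schoenebeck and B. Tao. Influence maximization on undirected graphs: towards closing the $(1-1/e)$ gap. *EC*, 2019.
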